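\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\FF}{{\mathcal F}}

\begin{document}
\title{Generalized holomorphic bundles and horizontal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A generalized complex manifold may be symplectic on a dense open set and change type, in the simplest possible way, along a submanifold $D$ of codimension two. Cavalcanti and Gualtieri \cite{CG3} call such a structure \emph{stable}. A Poisson surface with a smooth anticanonical curve is an example. So are the 4-manifolds of \cite{CG1},\cite{CG2}, many of which carry no complex or symplectic structure.

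The natural vector bundles in this geometry are Gualtieri's generalized holomorphic bundles \cite{G1},\cite{G2}. They are flat on the complement of $D$, and on a holomorphic Poisson manifold they are the Poisson modules. Hitchin \cite{H} constructed examples of rank two in four dimensions by an analytic form of the Serre construction, starting from points on the elliptic curve $D$. The question behind his construction is what \emph{all} these bundles are.

The flat connection has a pole along $D$ which is not in general logarithmic, so the classification of logarithmic connections \cite{L},\cite{D},\cite{Bi} does not answer this. Poisson modules have been studied as meromorphic connections in \cite{P},\cite{G2},\cite{GP} and up to birational equivalence in \cite{C}, and local normal forms under a non-resonance hypothesis are given in \cite{CR}. The non-logarithmic examples, Hitchin's among them, all have exponents which differ by an integer.

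Here we classify the generalized holomorphic bundles on any stable generalized complex manifold, in every rank and dimension. Such a bundle is the same thing as a local system on the complement of $D$ together with a flag along $D$ which satisfies Griffiths transversality (Theorem \ref{main}). When $D$ is compact, the flag is an equivariant holomorphic map from $\C$ to a flag manifold (Theorem \ref{curves}). The whole category thus depends only on fundamental groups and on the periods of one closed 1-form. The local part of the proof is Levelt's analysis of a regular singular point \cite{L}, carried out with a parameter.

In four dimensions we deduce a formula for the Chern classes. If no component of $D$ has positive self-intersection, it shows that every generalized holomorphic bundle, stable or not, satisfies the Bogomolov inequality. If $D$ is connected with simply connected complement, as in the first example of \cite{CG1}, we determine exactly which smooth bundles admit a generalized holomorphic structure. In that case Hitchin's data account for all indecomposable bundles of rank two, up to twisting by a line bundle.

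As an application we classify the reflexive Poisson modules on any generically symplectic projective manifold whose degeneracy divisor is reduced, however singular. For surfaces these are all the locally free Poisson modules. Divisors with multiple components allow irregular singularities, and we do not treat them.

\section{Poisson modules}
\subsection{Definitions}\label{defs}

Let $\sigma$ be a holomorphic Poisson structure which is invertible on a dense open set. On that set the action of functions on a Poisson module has the form $\{f,s\}=\nabla_{\sigma(df)}s$ for a unique flat connection $\nabla$. We may therefore define a Poisson module to be a holomorphic vector bundle $V$, with a flat holomorphic connection over the symplectic locus, such that $\nabla_X$ preserves $\OO(V)$ for every Hamiltonian vector field $X$.

Our model is a bidisc with
$$\sigma=w\,\partial_w\wedge\partial_z .$$
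Here the condition is that $\nabla_{w\partial_w}$ and $\nabla_{w\partial_z}$ preserve $\OO(V)$.

Let $W$ be the space of multivalued flat sections on $w\ne0$, and $T:W\to W$ the monodromy, given by continuation from $\log w$ to $\log w+2\pi i$. For $\lambda\in\C$ let $W_\lambda=W_{\lambda+1}$ be the generalized eigenspace of $T$ with eigenvalue $e^{-2\pi i\lambda}$. There is a unique nilpotent $N$ such that $T=e^{-2\pi i(\lambda+N)}$ on each $W_\lambda$. If $f$ is a function with values in $W_\lambda$, then
$$w^{\lambda+N}f=\exp((\lambda+N)\log w)f$$
is a single-valued section on $w\neq 0$, and
\begin{equation}\label{conn}
\nabla(w^{\lambda+N}f)=w^{\lambda+N}\Big(df+(\lambda+N)f\,\frac{dw}{w}\Big).
\end{equation}

A \emph{horizontal flag} for $(W,T)$ is a collection of subspaces $F^\lambda(z)\subseteq W_\lambda$, one for each $\lambda\in\C$, of constant dimension and holomorphic in $z$, such that
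\begin{itemize}
\item[(a)] $F^\lambda(z)$ is invariant under $T$, or equivalently under $N$;
\item[(b)] $F^\lambda\subseteq F^{\lambda+1}$, with $F^\lambda=0$ for $\re\lambda\ll0$ and $F^\lambda=W_\lambda$ for $\re\lambda\gg0$;
\item[(c)] if $f(z)$ is a holomorphic section of $F^\lambda$, then $f'(z)$ is a section of $F^{\lambda+1}$.
\end{itemize}
Condition (c) is Griffiths transversality \cite{Gr} for an increasing filtration.

Locally there is a holomorphic basis $f_1(z),\dots,f_r(z)$ of $W$, and there are numbers $\lambda_1,\dots,\lambda_r$, such that $F^\lambda$ is spanned by the $f_j$ for which $\lambda-\lambda_j$ is a non-negative integer. We call the basis \emph{adapted} and the $\lambda_j$ the \emph{exponents}.

\subsection{A normal form}

\begin{prp}\label{local}
If $f_1,\dots,f_r$ is adapted to a horizontal flag, then the sections
\begin{equation}\label{frame}
e_j=w^{\lambda_j+N}f_j(z)
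\end{equation}
are a basis for a Poisson module. Every Poisson module has such a basis near the origin.
\end{prp}
\begin{prf}
If $f=\sum a_jf_j$ is a section of $F^\lambda$, then $w^{\lambda+N}f=\sum a_jw^{\lambda-\lambda_j}e_j$ is a holomorphic combination of the $e_j$. By (\ref{conn}),
$$\nabla_{w\partial_w}e_j=w^{\lambda_j+N}(\lambda_j+N)f_j,\qquad
\nabla_{w\partial_z}e_j=w^{\lambda_j+1+N}f_j',$$
so the first statement follows from (a) and (c).

Conversely, let $\LL$ be the stalk at the origin of a Poisson module. Let $\LL_0$ be the free module generated by the $w^{\lambda+N}v$, where $0\le\re\lambda<1$ and $v$ runs through a basis of $W_\lambda$. In a basis of $\LL$ a flat section satisfies $w\,\partial v/\partial w=-Av$ with $A$ holomorphic. Integrating inwards along rays, we see that a fundamental matrix and its inverse are bounded by a power of $1/|w|$, uniformly for $z$ small and $\arg w$ bounded. The matrix relating bases of $\LL$ and $\LL_0$ is single-valued, so it and its inverse are meromorphic along $w=0$. Thus for some $k$
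$$w^k\LL_0\subseteq\LL\subseteq w^{-k}\LL_0 .$$

Put $R=\C\{z\}$. Then
$$w^{-k}\LL_0/w^{k+1}\LL_0=\bigoplus_{-k\le\re\lambda<k+1}w^{\lambda+N}(R\otimes W_\lambda),$$
and $\nabla_{w\partial_w}$ acts $R$-linearly, as $\lambda+N$ on the summand indexed by $\lambda$. The projections to the summands are therefore polynomials in $\nabla_{w\partial_w}$, and they preserve $\LL/w^{k+1}\LL_0$. So this submodule is the sum of the $w^{\lambda+N}\FF^\lambda$, where
$$\FF^\lambda=\{f\in R\otimes W_\lambda: w^{\lambda+N}f\in\LL\}.$$
Since $\LL$ is preserved by $\nabla_{w\partial_w}$, by $w$ and by $\nabla_{w\partial_z}$, the modules $\FF^\lambda$ satisfy (a), (b) and (c).

It remains to see that they are subbundles. We have $w^{k+1}\LL_0\subseteq w\LL$, and so
$$\LL/w\LL\cong\bigoplus_\lambda\FF^\lambda/\FF^{\lambda-1}.$$
The left hand side is free over $R$, hence so is each summand. Lifting bases of the summands gives a basis $f_j$ of $R\otimes W$ adapted to a horizontal flag. The corresponding $e_j$ form a basis of $\LL/w\LL$, and hence of $\LL$.
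\end{prf}

The connection is logarithmic when $\nabla_{\partial_z}$ preserves $\LL$, which by (\ref{conn}) happens exactly when the flag is constant. Proposition \ref{local} is then Levelt's normal form.

\begin{ex}
Take $W=\C^2$, $T=1$, $e_1=w^{-1}(1,z)$ and $e_2=(0,1)$. The exponents are $-1$ and $0$, and
$$\nabla e_1=-e_1\frac{dw}{w}+e_2\frac{dz}{w}.$$
The non-logarithmic term is the derivative of the line $F^{-1}(z)$.
\end{ex}

\section{Generalized geometry}
\subsection{Basic features}

Let $M$ be a generalized complex manifold, possibly twisted by a closed 3-form. As in \cite{H}, let $E\subset(T\oplus T^*)^c$ be its $+i$ eigenbundle and $K$ its canonical bundle, the line bundle of forms annihilated by $E$. A generalized holomorphic structure on a vector bundle $V$ is a flat connection along the Lie algebroid $E$. A morphism is a smooth bundle map which commutes with these connections.

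Taking the degree zero part of a form defines a section $\tau$ of $K^*$. The structure is \emph{stable} if $\tau$ is transverse to zero, and we write $D$ for its zero set. We use the Darboux theorem of \cite[Section 3]{CG3}: near a point of $D$ there are complex coordinates $w,z$ and real coordinates $x_1,\dots,x_{2m}$ such that, after a B-field transform, $K$ is generated by
$$\rho=(w+dw\wedge dz)\wedge e^{i\omega},\qquad \omega=\sum dx_{2j-1}\wedge dx_{2j}.$$

The annihilator of $\rho$ is spanned by $\partial_{\bar w}$, $\partial_{\bar z}$, $w\partial_w-dz$, $w\partial_z+dw$ and the $\partial_{x_j}-i\iota_{\partial_{x_j}}\omega$. Their vector parts, which a B-field does not alter, are
\begin{equation}\label{fields}
\partial_{\bar w},\quad\partial_{\bar z},\quad w\partial_w,\quad w\partial_z,\quad\partial_{x_j}.
\end{equation}
Off $D$ the projection $E\to T^c$ is an isomorphism. So a generalized holomorphic bundle is a smooth bundle on $M$ with a flat connection on $M\setminus D$, such that covariant differentiation along the fields (\ref{fields}) preserves smooth sections. A morphism is a smooth map which is parallel on $M\setminus D$.

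Two features of these coordinates are intrinsic. First, $w=\tau(\rho)$ is determined up to a nonvanishing smooth factor. Secondly, along $D$ the components of degree zero and two of any generator of $K$ satisfy $\rho_2=d\rho_0\wedge\theta$. This determines the restriction of $\theta$ to $D$, and the result is unchanged by rescaling $\rho$ or applying a B-field. Hence $D$ carries a closed complex 1-form $\theta$, equal to $dz$ in any Darboux chart.

\subsection{Filtered local systems}

Consider a flat bundle on $M\setminus D$. On a small ball about a point of $D$ we have a space $W$ of multivalued flat sections and a monodromy $T$, as in Section \ref{defs}. Two choices of $W$ are identified up to a power of $T$, so the notion of a $T$-invariant subspace is unambiguous.

Borrowing a term from \cite{Si}, we define a \emph{filtered local system} to be a flat bundle on $M\setminus D$ together with subspaces $F^\lambda(x)\subseteq W_\lambda$ for $x\in D$. We require that locally on $D$ these depend only on a function $z$ with $dz=\theta$, and that they form a horizontal flag. A morphism is a parallel map which takes each $F^\lambda(x)$ into the corresponding subspace.

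\subsection{The classification}

Let $V$ be a generalized holomorphic bundle and $x\in D$. Define $F^\lambda(x)$ to be the set of values $f(x)$, where $f$ is a smooth $W_\lambda$-valued function near $x$ such that $w^{\lambda+N}f$ extends to a smooth section of $V$.

\begin{thm}\label{main}
On any stable generalized complex manifold, $V\mapsto(V|_{M\setminus D},F)$ is an equivalence from the category of generalized holomorphic bundles to the category of filtered local systems.
\end{thm}
\begin{prf}
We first work in one Darboux chart. The operators $\nabla_{\partial_{\bar w}}$ and $\nabla_{\partial_{\bar z}}$ commute, so on the slice $x_1=\dots=x_{2m}=0$ they define a holomorphic structure. Take a local holomorphic basis there and extend it by parallel transport, using the commuting operators $\nabla_{\partial_{x_j}}$. Each of $\partial_{x_j},\partial_{\bar w},\partial_{\bar z}$ commutes with all the fields (\ref{fields}). It follows that in this basis the matrices of $\nabla_{\partial_{\bar w}}$ and $\nabla_{\partial_{\bar z}}$ vanish, and those of $\nabla_{w\partial_w}$ and $\nabla_{w\partial_z}$ are holomorphic functions of $w$ and $z$ alone. Thus $V$ is locally the pull-back of a Poisson module on the bidisc, and by Proposition \ref{local} it has a basis (\ref{frame}).

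Write a smooth $W_\lambda$-valued function as $f=\sum a_jf_j$, the sum being over those $j$ with $\lambda_j-\lambda\in\Z$. Then
$$w^{\lambda+N}f=\sum a_jw^{\lambda-\lambda_j}e_j .$$
If this is smooth then $a_j$ vanishes on $D$ whenever $\lambda_j-\lambda>0$, and the other $a_j$ are unrestricted. So $F$ is the horizontal flag to which the $f_j$ are adapted.

If we replace $w$ by $e^gw$ with $g$ smooth, then $(e^gw)^{\lambda+N}f=w^{\lambda+N}e^{g(\lambda+N)}f$. This replaces $F^\lambda(x)$ by $e^{-g(x)(\lambda+N)}F^\lambda(x)$, which by (a) is the same subspace. Hence $F$ is independent of the chart, and the functor is defined.

Now let $V$ and $\tilde V$ be two generalized holomorphic bundles on an open set, and $\varphi$ a parallel map between them on the complement of $D$. Put both in the form (\ref{frame}) in the same chart. Since $\varphi$ commutes with $T$, we have $\varphi f_j=\sum a_{kj}(z)\tilde f_k$, the sum being over those $k$ with $\lambda_j-\tilde\lambda_k\in\Z$. Then
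$$\varphi e_j=\sum a_{kj}(z)\,w^{\lambda_j-\tilde\lambda_k}\,\tilde e_k .$$
So $\varphi$ extends smoothly if and only if $a_{kj}=0$ whenever $\lambda_j-\tilde\lambda_k<0$, that is, if and only if it preserves the flags. The extension is unique, so the functor is fully faithful over every open set.

Finally, take a filtered local system. Near each point of $D$ choose a Darboux chart and an adapted basis. Then (\ref{frame}) extends the flat bundle to a generalized holomorphic bundle with the given flag. Where two such extensions overlap, the previous paragraph shows that the identity map extends to an isomorphism between them. These isomorphisms satisfy the cocycle condition because they do so on a dense set.
\end{prf}

The generalized holomorphic sections of $V$ are thus the flat sections which lie in $F^0$. The flag of a line bundle is constant, and $K$, with flat section $\tau^{-1}$ and local generator $w\tau^{-1}$, has exponent $1$. By (\ref{frame}), exponents add under tensor products.

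\subsection{Logarithmic extensions}\label{logext}

Given a flat bundle and a real number $a$, put $F^\lambda=W_\lambda$ for $\re\lambda\ge a$ and $F^\lambda=0$ otherwise. The resulting bundle $P^a$ is Deligne's extension \cite{D}. It has local bases $w^{\lambda+N}v$, with $v\in W_\lambda$ constant and $a\le\re\lambda<a+1$.

Near $D$ the bundle $P^a$ is the direct sum of its parts with a single exponent. Let $\Psi^\lambda$ be the restriction to $D$ of the part with exponent $\lambda$. For any filtered local system, the map $v\mapsto w^{\lambda+N}v$ makes $F^\lambda$ a subbundle of $\Psi^\lambda$. By (a) this subbundle does not depend on the choice of $w$.

\section{Horizontal curves}
\subsection{Reduction to one variable}

Suppose that $M$ is connected and that $D$ is compact, with components $D_i$. Let $G_i$ be the fundamental group of a punctured tubular neighbourhood of $D_i$. It maps to $\pi_1(M\setminus D)$, and the loop around $D_i$ is central in it. Integrating $\theta$ gives a period homomorphism $p_i:G_i\to\C$, whose image we call $\Lambda_i$.

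\begin{thm}\label{curves}
A generalized holomorphic bundle on $M$ is equivalent to a representation $W$ of $\pi_1(M\setminus D)$ together with, for each $i$, a horizontal flag $F_i(z)$ for the monodromy around $D_i$, defined for all $z\in\C$ and satisfying
$$F_i(z+p_i(\gamma))=\gamma F_i(z)\qquad(\gamma\in G_i).$$
\end{thm}
\begin{prf}
Identify $W$ with the flat sections on the universal cover of the punctured neighbourhood of $D_i$, with $G_i$ acting by deck transformations. The kernel of $G_i\to\pi_1(D_i)$ is generated by the loop around $D_i$, which preserves the flag. So the flag of Theorem \ref{main} is an equivariant map from the universal cover $\tilde D_i$ to flags in $W$. If $\theta=dz$ on $\tilde D_i$, this map is locally a function of $z$. It is enough to show that $z:\tilde D_i\to\C$ is surjective with connected fibres.

Choose real vector fields $X,Y$ on $D_i$ with $\theta(X)=1$ and $\theta(Y)=i$. They are complete, and their lifted flows give a diffeomorphism
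$$\C\times z^{-1}(0)\to\tilde D_i,\qquad(s+it,y)\mapsto\phi^X_s\phi^Y_t(y),$$
under which $z$ becomes the first projection. As $\tilde D_i$ is connected, so are the fibres.
\end{prf}

\subsection{The two cases}

The group $\Lambda_i$ spans $\C$ over the reals, since no nowhere vanishing real 1-form on $D_i$ is exact. So either it is a lattice or it is not discrete. In the first case $D_i$ fibres over the elliptic curve $\C/\Lambda_i$, and there are many horizontal flags.

\begin{ex}
Take the trivial representation $\C^r$ and a holomorphic map from $\C/\Lambda_i$ to $\PP^{r-1}$ whose image lies in no hyperplane. Its osculating spaces form a horizontal flag with exponents $0,1,\dots,r-1$. Use any constant flags with integer exponents on the other components. An endomorphism of the resulting bundle has every point of the curve as an eigenline, and so is a scalar. Thus there are simple bundles of every rank.
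\end{ex}

\begin{rmk}
For trivial monodromy, (c) is the superhorizontality condition in the twistor theory of harmonic maps \cite{BR}, and the module $\LL$ of Proposition \ref{local} is Segal's model \cite{Se} for an $S^1$-invariant extended solution. The coordinate $w$ plays the part of the spectral parameter.
\end{rmk}

In the second case the flag reduces to linear algebra.

\begin{prp}
If $\Lambda_i$ is not discrete, then $F_i(z)=e^{zA}F_i(0)$ for some $A\in\End W$ commuting with $T$.
\end{prp}
\begin{prf}
Drop the index $i$. For $a\in\C$, let $H_a$ be the space of $g\in\End W$ which commute with $T$ and satisfy $gF^\lambda(z)\subseteq F^\lambda(z+a)$ for all $z$ and $\lambda$. Trivializing $F^\lambda$ and its annihilator over $\C$, we see that $H_a$ is defined by a system of linear equations whose coefficients are entire functions of $a$.

Choose a minor of this system which is of maximal size among those not identically zero. It has no zeros on some punctured disc $0<|a|<\epsilon$, and there Cramer's rule gives a holomorphic basis of $H_a$. This punctured disc contains a period $a_0$, and $H_{a_0}$ contains an invertible element by equivariance. So for $a$ near $a_0$ there is an invertible $g(a)\in H_a$, holomorphic in $a$. For all $z$ and all small $b$ we obtain
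$$F(z+b)=g(a_0+b)g(a_0)^{-1}F(z).$$
Differentiating at $b=0$ shows that $F$ is an integral curve of the vector field on the flag manifold defined by $A=g'(a_0)g(a_0)^{-1}$.
\end{prf}

If in this case $G_i$ acts trivially, then $F_i$ has arbitrarily small periods and is constant. In particular, if $D$ is connected, $M\setminus D$ is simply connected and the periods are not discrete, every generalized holomorphic bundle is a sum of powers of $K$.

\section{Four dimensions}
\subsection{Chern classes}

Let $M$ now be a compact connected stable 4-manifold. Its orientation is the one given by the coordinates $(w,z)$, and the components $C_i$ of $D$ are elliptic curves. On a component $C$, regard $F^\lambda$ as a subbundle of $\Psi^\lambda$ and put
$$d^\lambda=-\lambda\,C^2\rk F^\lambda-\deg F^\lambda .$$
If the local system is trivial near $C$, then $\Psi^\lambda=W\otimes K^\lambda|_C$ for $\lambda\in\Z$, and $d^\lambda$ is the degree of the map $F^\lambda$ from $C$ to a Grassmannian. Let $d_i=\sum_\lambda d^\lambda$ be the total on $C_i$, and let $\lambda_{i1},\dots,\lambda_{ir}$ be the exponents there.

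\begin{thm}\label{chern}
Each $d_i$ is a finite sum of non-negative rational numbers, and with complex coefficients
$$c_1(V)=-\sum_{i,j}\lambda_{ij}[C_i],\qquad
\ch_2(V)=\sum_i\Big(\frac12\,C_i^2\sum_j\lambda_{ij}^2-d_i\Big).$$
If $C_i^2\le0$ for all $i$, then every generalized holomorphic bundle of rank $r$ satisfies $2rc_2-(r-1)c_1^2\ge0$.
\end{thm}
\begin{prf}
We begin with $P^a$. Near a component $C$ it has the parallel endomorphism $S$ equal to $\lambda+N$ on each summand, and its connection is $d+S\,dw/w$ in the bases of Section \ref{logext}. By a partition of unity, choose a 1-form $\eta$ on $M\setminus C$, supported near $C$, such that $\eta-dw/w$ is smooth for every local $w$. Then $\nabla-S\eta$ is smooth across $C$, with curvature $-S\,d\eta$. Applying this to the line bundle defined by $C$, for which $S=-1$, shows that $(i/2\pi)d\eta$ represents $[C]$. Making this correction at every component, we obtain
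$$\ch(P^a)=r+\sum_{i,j}(e^{-\lambda_{ij}[C_i]}-1),\qquad \deg\Psi^\lambda=-\lambda\,C^2\rk\Psi^\lambda .$$
So $d^\lambda=0$ when $F^\lambda$ is $0$ or $W_\lambda$, and the formulae hold for $P^a$. We see also that $\lambda C^2$ is rational whenever $W_\lambda\ne0$.

The corrected connection makes $\Psi^\lambda$ a holomorphic bundle on $C$. Locally it is $d+S\beta$ for a scalar 1-form $\beta$, and $S$ preserves $F^\lambda$, so $F^\lambda$ is a holomorphic subbundle. The group $G_i$ is a central extension of $\Z^2$, so by the Lie--Kolchin theorem a subgroup of finite index preserves a complete flag in $W_\lambda$. Some power of $T$ preserves this flag, hence so do $N$ and $T$. Over a finite unramified cover of $C$, therefore, $\Psi^\lambda$ is an iterated extension of line bundles which all have curvature $-\lambda\,d\eta$. It follows that $\Psi^\lambda$ is semistable, and this says that $d^\lambda\ge0$.

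For a general $V$, choose $a$ so large that $F^\lambda=W_\lambda$ for $\re\lambda\ge a$. Starting from the flag of $P^a$, replace $0$ by $F^\lambda$ for one component and one $\lambda$ at a time, in decreasing order of $\re\lambda$. Every intermediate flag is horizontal, and after finitely many steps we reach $V$.

Consider one step $V'\to V''$, and put $m=\rk F^\lambda$. It lowers $m$ exponents from $\lambda+1$ to $\lambda$. In the bases (\ref{frame}) the map is diagonal, with $m$ entries equal to $w$ and the rest equal to $1$. Its cokernel along $C$ is $F^\lambda\subseteq\Psi^\lambda$. Near $C$ choose a subbundle $I\subseteq V'$ which along $C$ is complementary to the kernel. The induced map $V'/I\to V''/I$ is then $\tau$ times an isomorphism. Hence, in K-theory with supports near $C$, the difference $[V'']-[V']$ is the product of $[V''/I]$ and the class of $\tau:K\to\OO$. This gives
$$\ch(V'')-\ch(V')=m[C]+\Big(\deg F^\lambda-\frac m2C^2\Big).$$
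The bracket equals $\frac m2(\lambda^2-(\lambda+1)^2)C^2-d^\lambda$, so the formulae persist at each step.

Finally,
$$2rc_2-(r-1)c_1^2=c_1^2-2r\ch_2=\sum_i\Big(2rd_i-C_i^2\sum_{j<k}(\lambda_{ij}-\lambda_{ik})^2\Big),$$
and the exponents are real when $C_i^2\ne0$. This proves the inequality.
\end{prf}

There is no stability hypothesis in the inequality. The same is true for holomorphic bundles on a non-algebraic surface \cite{BL}.

\subsection{Rank two}

For the rest of this section suppose that $D$ is a single curve $C$ and that $M\setminus C$ is simply connected. Then the exponents are integers, and a generalized holomorphic bundle is just a vector space $W$ with a horizontal map from $C$ to one of its flag manifolds.

For a non-constant meromorphic function $\phi$ on $C$, let $V_\phi$ be the bundle with
$$F^{-2}=0,\qquad F^{-1}=\langle v_2-\phi v_1\rangle,\qquad F^0=W=\langle v_1,v_2\rangle .$$
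It has $\Lambda^2V_\phi\cong K^*$, and $c_2(V_\phi)=\deg\phi$ by Theorem \ref{chern}.

\begin{prp}
Every generalized holomorphic bundle of rank two is isomorphic to $K^a\oplus K^b$ or to $K^a\otimes V_\phi$. In the second case $a$ is unique, and $\phi$ is unique up to a M\"obius transformation.
\end{prp}
\begin{prf}
A constant flag gives a sum of powers of $K$. Let $\lambda_1\le\lambda_2$ be the exponents. If they are equal the flag is constant. If $\lambda_2-\lambda_1\ge2$ then $F^{\lambda_1}=F^{\lambda_1+1}$, and the flag is constant by (c). If $\lambda_2-\lambda_1=1$ then (c) is no condition, and $F^{\lambda_1}$ is an arbitrary holomorphic map from $C$ to $\PP(W)$. Uniqueness follows from Theorem \ref{main}.
\end{prf}

To compare this with \cite{H}, choose $v_1$ so that the poles $x_k$ of $\phi$ are simple. Near a pole we can take $e_1=w^{-1}(v_1-v_2/\phi)$ and $e_2=v_2$, and then
$$v_1=we_1+\phi^{-1}e_2 .$$
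So the section $v_1$ vanishes nondegenerately at the $x_k$, and it has no other zeros. If we identify $v_1\wedge v_2$ with $\tau$, then $(\det dv_1)^{-1}$ at $x_k$ is the residue of $\phi\theta$. Conversely, points of $C$ with nonzero residues summing to zero determine $\phi$ up to an additive constant. These are precisely the data of Hitchin's theorem.

\subsection{Which bundles occur}

\begin{thm}
Suppose that $D=C$ is connected and $M\setminus C$ is simply connected. A smooth complex vector bundle of rank $r$ has a generalized holomorphic structure if and only if there are integers $\lambda_1,\dots,\lambda_r$ and $d$ with
$$c_1=-\sum_j\lambda_j[C],\qquad \ch_2=\frac12\,C^2\sum_j\lambda_j^2-d,$$
where either $d=0$, or $d\ge2$ and two of the $\lambda_j$ differ by one.
\end{thm}
\begin{prf}
The formulae are necessary by Theorem \ref{chern}. A non-constant map from an elliptic curve to a Grassmannian has degree at least two, so $d\neq1$. If no two exponents differ by one, then $F^{\lambda_j}=F^{\lambda_j+1}$ for each $j$. The flag is then constant by (c), and $d=0$.

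Conversely, $d=0$ is realized by $\bigoplus K^{\lambda_j}$. If $d\ge2$ and $\lambda_2=\lambda_1+1$, replace the first two summands by $K^{\lambda_2}\otimes V_\phi$ with $\deg\phi=d$. Since $M$ is a simply connected 4-manifold, a smooth complex bundle on it is determined by its Chern character.
\end{prf}

\begin{ex}
The structure on $3\C\PP^2\#19\overline{\C\PP}{}^2$ in \cite{CG1} comes from surgery on a fibre of an elliptic K3 surface. Here $C^2=0$, and $M\setminus C$ is diffeomorphic to the complement of that fibre, which is simply connected. So a bundle of rank at least three has a generalized holomorphic structure exactly when $c_1$ is a multiple of $[C]$ and $c_2$ is non-negative and different from $1$. In rank two there is one further condition: $c_2=0$ if the multiple is even.
\end{ex}

\section{An application}

Let $X$ be a smooth projective variety with a generically nondegenerate Poisson structure $\sigma$, and suppose that the divisor $D$ of its Pfaffian is reduced. Let $X'$ be the complement of the singular set of $D$, and put $D'=D\cap X'$. Near a point of $D'$ there are holomorphic coordinates \cite{Go} in which
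$$\sigma=w\,\partial_w\wedge\partial_z+\sum\partial_{p_j}\wedge\partial_{q_j}.$$
Thus $X'$ is a stable generalized complex manifold, and its generalized holomorphic bundles are its Poisson modules \cite{G2}. The Hamiltonian fields generate the sheaf of holomorphic vector fields which along $D'$ are tangent to $\ker\theta$.

A \emph{reflexive Poisson module} on $X$ is defined as in Section \ref{defs}, with a reflexive coherent sheaf in place of a vector bundle. On a surface every such sheaf is locally free.

Given a local system on $X\setminus D$, apply Deligne's theorem \cite{D} on a resolution of $(X,D)$ which is an isomorphism over $X'$. It shows that the bundles $P^a$ on $X'$, their connections and the inclusions between them are algebraic. Hence so are the bundles $\Psi^\lambda$, which are generalized eigenbundles of the residues. Call a flag \emph{algebraic} if each $F^\lambda$ is an algebraic subbundle of $\Psi^\lambda$. This is automatic when $D$ is smooth.

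\begin{thm}
The category of reflexive Poisson modules on $X$ is equivalent to the category of filtered local systems on $X'$ with algebraic flag.
\end{thm}
\begin{prf}
Let $V$ be the Poisson module on $X'$ associated to a filtered local system. Since $D'$ has finitely many components, $P^k\subseteq V\subseteq P^{-k}$ for some integer $k$. We claim that $V$ is an algebraic subsheaf of $P^{-k}$ if and only if the flag is algebraic.

On a Zariski open set choose \'etale coordinates $(w,y)$ such that $w=0$ defines $D'$. They identify the subscheme $w^{2k}=0$ with a product over $D'$. This makes $P^{-k}/P^k$ an algebraic vector bundle on $D'$, with the algebraic endomorphism $\nabla_{w\partial_w}$. Its generalized eigenbundles are the $\Psi^\lambda$ for $-k\le\re\lambda<k$, and their local analytic sections are the $w^{\lambda+N}f(y)$.

Let $f_j(y)$ be an adapted basis, constant along $\ker\theta$. By (\ref{conn}), the module spanned by the $w^{\lambda_j+N}f_j(y)$ is preserved by $w\partial_w$, by the $w\partial_{y_l}$, and by those fields $\sum b_l(y)\partial_{y_l}$ which lie in $\ker\theta$. It is therefore a Poisson module. Its flag is $F$, so it equals $V$ by Theorem \ref{main}. Thus $V/P^k$ is the subbundle $\bigoplus F^\lambda$ of $\bigoplus\Psi^\lambda$, which proves the claim.

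Since $X\setminus X'$ has codimension at least two, the direct image of an algebraic Poisson module on $X'$ is a reflexive Poisson module on $X$. So every algebraic flag occurs.

Conversely, take a reflexive Poisson module on $X$. The locus where it is not locally free has codimension at least three. It is a union of symplectic leaves, because Hamiltonian flows lift to the module. The leaves in $X'$ have codimension at most two, so the module is locally free on $X'$ and Theorem \ref{main} applies. By the theorem of Hartogs and GAGA, a holomorphic map over $X'$ between reflexive coherent sheaves on $X$ extends to an algebraic map on $X$. Applied to the inclusion in $P^{-k}$, this shows that the flag is algebraic. Applied to morphisms, it shows that the functor is fully faithful.
\end{prf}

\begin{ex}
Let $\sigma$ vanish on a smooth cubic $C\subset\PP^2$. The complement has fundamental group $\Z/3$, and its characters come from the Poisson line bundles $\OO(k)=K^{-k/3}$. So every Poisson module on $\PP^2$ has the form $V_0\oplus V_1(1)\oplus V_2(2)$, where each $V_k$ is given by a horizontal holomorphic map from $C$ to a flag manifold.
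\end{ex}

\end{document}
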